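\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{exo}[lemma]{Example}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\Hs}{\mathscr{H}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\isom}{\mathrm{Isom}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\se}{\subseteq}

\begin{document}

\title{Contact Graphs in Real Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

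\section{Introduction}

Many groups which are not hyperbolic are studied through an action on a
locally infinite Gromov hyperbolic graph: the curve graph for mapping
class groups, the extension graph for right-angled Artin groups, the
contact graph for groups acting on CAT(0) cube complexes. Such a graph
is usually too large for any hyperbolic space of finite dimension. The
problem considered here is whether it can be placed in the separable
real hyperbolic space $\HH^\infty$ \emph{together with the group
action}, so that its coarse negative curvature is induced by a linear
representation into $\OO(\infty,1)$.

For trees this was done by Burger, Iozzi and Monod~\cite{BIM}. Contact
graphs are quasi-isometric to trees~\cite{Hagen}, but that does not
suffice: there are Kazhdan groups with unbounded actions on
quasi-trees~\cite{BBF}, and a Kazhdan group fixes a point whenever it
acts on $\HH^\infty$. We solve the problem positively for all virtually
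compact special groups, and we show that the answer is negative for
general cube complexes, even hyperbolic ones of dimension two.

Let $X$ be a CAT(0) cube complex. Its \emph{contact graph} has the
hyperplanes as vertices, two of them being adjacent when their carriers
meet. It is the first member of a family. For $R\in\{1,2,\dots,\infty\}$,
let $X_R$ be the graph obtained from the $1$-skeleton of $X$ by joining
two vertices whenever there are at least $R$ hyperplanes crossing every
hyperplane that separates them. Then $X_1$ is quasi-isometric to the
contact graph. At the other end, $X_\infty$ cones off the \emph{product
regions}, that is, the convex subcomplexes which split as a product of
two unbounded complexes; compare~\cite{ABD} and~\cite{Genevois}. A proper
cocompact action on $X$ is \emph{virtually special} if a subgroup of
finite index acts freely, with a quotient that is special in the sense
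of Haglund and Wise~\cite{HW}.

\begin{thmintro}\label{thm_special}
Let a group $G$ act properly, cocompactly and virtually specially on a
CAT(0) cube complex $X$. For every $R\in\{1,2,\dots,\infty\}$ there are a
representation $\pi_R:G\to\isom(\HH^\infty)$ and a $\pi_R$-equivariant
map $\Psi_R:X_R\to\HH^\infty$ such that:
\begin{enumerate}
\item[(i)] $\Psi_R$ is a quasi-isometric embedding, and its image is
cobounded in its closed convex hull.
\item[(ii)] Every isometry $\pi_R(g)$ is elliptic or hyperbolic.
\item[(iii)] $\pi_\infty(g)$ is elliptic if and only if $g$ has finite
order or some positive power of $g$ has an orbit in a product region.
\end{enumerate}
In particular, the contact graph of $X$ has an equivariant
quasi-isometric embedding into $\HH^\infty$.
\end{thmintro}

The action of such a group on the contact graph is
acylindrical~\cite{BHS}; hence so is its action on the closed convex
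hull of the image of $\Psi_1$. Right-angled Artin groups are the basic
examples. Their \emph{extension graph} has the conjugates of the standard
generators as vertices, commuting ones being adjacent. Elements and
subgroups of these groups are called loxodromic or convex cocompact by
analogy with Kleinian groups~\cite{KK},~\cite{KMT}. There is a single
representation for which these words have their literal meaning:

\begin{corintro}\label{cor_raag}
Let $A$ be the right-angled Artin group of a finite connected graph which
is neither a point nor a join. Then $A$ acts on $\HH^\infty$ preserving a
closed convex set which is equivariantly quasi-isometric to the extension
graph, and on which the action is acylindrical. A finitely generated
subgroup of $A$ has quasi-isometrically embedded orbits in $\HH^\infty$ if
and only if each of its nontrivial elements has cyclic centralizer
in~$A$.
\end{corintro}

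To our knowledge this was open already for the pentagon. It cannot be
obtained from an action on a tree: in the pentagon group any two
generators fix a common vertex of the extension graph, so that Helly's
theorem would give a global fixed point in the tree.

\bigskip

Our second application concerns complexes of groups with arbitrary local
groups. Let $S$ be a finite graph and let $G$ be a group with subgroups
$G_J$ indexed by the cliques $J\se S$ (including $\varnothing$), such
that $G_J\se G_{J'}$ for $J\se J'$. The \emph{coset complex} is the cube
complex with vertex set $\bigsqcup_J G/G_J$ and with cubes
$\{gG_{J''}:J\se J''\se J'\}$.

\begin{thmintro}\label{thm_polygon}
If $S$ has no induced cycle of length four and the coset complex is
CAT(0), then it has a $G$-equivariant quasi-isometric embedding into a
real hyperbolic space. In particular, this holds for the development of
every polygon of groups with at least five sides and with all angles at
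most $\pi/2$.
\end{thmintro}

Here the angles are those of Gersten and Stallings~\cite[II.12]{BH}, and
the target can be taken to be $\HH^\infty$ when $G$ is countable. The
theorem applies to the Higman groups on at least five generators. It also
applies to the Deligne complex~\cite{CD} of every Artin group of type FC
whose graph of finite labels has no induced square. For polygons, the
bound five is optimal even in negative curvature:

\begin{thmintro}\label{thm_counter}
There is a square of countable groups with angles
$\pi/3,\pi/2,\pi/2,\pi/2$ whose development $X$ is a Gromov hyperbolic
CAT(0) square complex, and such that neither $X$ nor its contact graph
has an equivariant quasi-isometric embedding into a real hyperbolic space
of any dimension.
\end{thmintro}

This complex is not locally finite. We do not know whether the contact
graph embeds equivariantly for every proper cocompact action.

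Earlier sources of actions on $\HH^\infty$ include trees~\cite{BIM},
birational geometry~\cite{Cantat} and the exotic representations of
$\OO(n,1)$~\cite{DP},~\cite{MP}; the space of all such actions of a given
group is studied in~\cite{DS}. Two results are particularly close to
ours. Kapovich~\cite{Kapovich} constructed discrete faithful actions on
finite dimensional hyperbolic spaces for acute, negatively curved polygons
of \emph{finite} groups with an even number of sides. Caprace, Lou\'e and
Thom~\cite{CLT} recently obtained actions of automorphism groups of
buildings from Hecke modules; in compact hyperbolic type, a geometric
module of Lorentzian signature gives them a metrically proper action on
$\HH^\infty$. In our setting a prescribed family of infinite subgroups
must have bounded orbits, while the orbits must grow linearly in all
remaining directions.

\begin{rem*}
Several of our tools have well known predecessors. Representations built
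by multiplying elementary operators along paths occur for trees
in~\cite{Valette} and~\cite{BIM}, and for cube complexes in~\cite{GH}. The
kernel~\eqref{eq_kernel} is an indefinite analogue of the
quasi-multiplicative functions of Bo\.zejko and Speicher~\cite{BS}.
Lemma~\ref{lem_drift} adapts a classical induction on products of
orthogonal projections, see~\cite{AA}. Proposition~\ref{prop_cover} uses
the canonical completion of~\cite{HW}, and is related to the results on
wall projections in~\cite{HW2} and~\cite{Shepherd}.
\end{rem*}

Section~\ref{sec_proj} is finite dimensional: we construct a
configuration of subspaces in a Minkowski space and estimate products of
the associated projections. In Section~\ref{sec_colour} we turn this
configuration into an embedding of any cube complex whose hyperplanes are
coloured by a finite graph (Theorem~\ref{thm_main}).
Section~\ref{sec_special} provides suitable colourings for special groups
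and proves Theorem~\ref{thm_special} and Corollary~\ref{cor_raag}.
Theorems~\ref{thm_polygon} and~\ref{thm_counter} are proved in
Section~\ref{sec_polygon}.

\section{Products of Projections in Minkowski Space}\label{sec_proj}

A \emph{Minkowski space} is the orthogonal sum $\Hs$ of a real Hilbert
space and a negative definite line. We write $Q$ for its quadratic form
and $B$ for its bilinear form. Negative vectors satisfy the reverse
Cauchy--Schwarz inequality $B(u,v)^2\geq Q(u)Q(v)$, and the formula
$$\cosh^2 d([u],[v])=\frac{B(u,v)^2}{Q(u)Q(v)}$$
makes the set $\HH$ of negative lines a complete CAT($-1$) space. Its
isometry group is the group of orthogonal transformations preserving each
half of the negative cone~\cite[Section~3]{BIM}. An isometry is
\emph{elliptic} if it has bounded orbits, and \emph{hyperbolic} if its
translation length is positive.

Let $S$ be a finite simplicial graph. For $U\se S$, let $\lk(U)$ be the
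set of vertices adjacent to every element of $U$. Two subsets $U,U'$ are
\emph{joined} if $U'\se\lk(U)$. A nonempty subset is \emph{irreducible} if
it is not the union of two nonempty joined sets; equivalently, it is
connected in the complementary graph.

\begin{defi}
A \emph{pattern} is a set $\T$ of irreducible subsets of $S$, each with
at least two elements, no two of which are joined. A subset of $S$ is
\emph{large} if it contains a member of $\T$, and \emph{small} otherwise.
\end{defi}

Note that singletons are small. Fix a nonempty pattern $\T$.

\begin{prop}\label{prop_config}
There are a finite dimensional Minkowski space $M$, a vector $e\in M$
with $Q(e)=-1$ and subspaces $N_s\se M$ $(s\in S)$ such that, with
$N_U=\sum_{s\in U}N_s$:
\begin{enumerate}
\item[(i)] $N_s\perp N_t$ if $s$ and $t$ are adjacent.
\item[(ii)] $N_U$ is positive definite if $U$ is small.
\item[(iii)] $N_U$ contains a negative vector if $U$ is large.
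\item[(iv)] The group of automorphisms of $S$ preserving $\T$ acts
orthogonally on $M$, with $ge=e$ and $gN_s=N_{gs}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ have a basis $e_{s,T}$ indexed by the pairs with $s\in T\in\T$.
Write $v_{s,T}$ for the coordinates of $v$, let $N_s$ be the span of the
$e_{s,T}$ with $s$ fixed, and put $u_T=\sum_{s\in T}e_{s,T}$. For
$T,T'\in\T$, let $E(T,T')$ be the set of pairs $(s,t)\in T\times T'$ which
are not adjacent, the case $s=t$ being allowed. It is nonempty because
$T$ and $T'$ are not joined. Define
\begin{align*}
Q_0(v)&=\sum_{T}\ \sum_{(s,t)\in E(T,T)}(v_{s,T}-v_{t,T})^2,\\
Q_1(v)&=\sum_T\frac1{2|T|}\sum_{s\in T}v_{s,T}^2
-\sum_{T,T'}\frac1{|E(T,T')|}\sum_{(s,t)\in E(T,T')}v_{s,T}\,v_{t,T'}\,,
\end{align*}
and $Q=Q_0+\varepsilon Q_1$ with $\varepsilon>0$. No monomial of $Q$
involves two adjacent vertices, which gives~(i).

The form $Q_0$ is positive semidefinite. Since the members of $\T$ are
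irreducible, its kernel is spanned by the $u_T$. On this kernel,
\begin{equation}\label{eq_q1}
Q_1\Big(\sum_T a_Tu_T\Big)=\frac12\sum_T a_T^2-\Big(\sum_T a_T\Big)^2.
\end{equation}
If $V\se M$ is a subspace such that $Q_1$ is positive definite on
$V\cap\ker Q_0$, then by compactness $Q$ is positive definite on $V$ for
all small $\varepsilon$. This applies to $V=N_U$ with $U$ small, since
then $V\cap\ker Q_0=0$; thus~(ii) holds. By~\eqref{eq_q1} it also applies
to the hyperplane
$$V=\Big\{v:\sum_T\frac1{|T|}\sum_{s\in T}v_{s,T}=0\Big\}.$$
On the other hand $Q(u_T)=-\varepsilon/2$. Hence $M$ is a Minkowski space
and~(iii) holds. Finally, $\sum_Tu_T$ is negative by~\eqref{eq_q1}; let $e$
be its normalization. The action $ge_{s,T}=e_{gs,gT}$ satisfies~(iv).
\end{proof}

\begin{exo}
Smaller configurations often exist. Let $S=\ZZ/5$ be the pentagon and let
$\T$ consist of the sets $\{i,i+1,i+3\}$, so that a set is small exactly
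when it lies in some $\{i-1,i,i+1\}$. One can take $M=\RR^5$ with the
coordinate axes as the $N_s$, the Gram matrix having entries $1$ on the
diagonal, $0$ for adjacent pairs and $-4/5$ otherwise.
\end{exo}

Let $P_s$ be the orthogonal projection of $M$ onto $N_s^\perp$. As $N_s$
is positive definite,
\begin{equation}\label{eq_mono}
Q(v)-Q(P_sv)=Q(v-P_sv)\geq0\qquad\forall\,v\in M.
\end{equation}
Thus $P_s$ sends negative vectors to negative vectors and does not
decrease $|Q|$ on them. The next estimate is uniform in the length $n$ of
the product, which is essential because the graphs that we embed are not
locally finite.

\begin{prop}\label{prop_gain}
There is $\lambda>1$ such that
$$|Q(P_{s_n}\cdots P_{s_1}v)|\geq\lambda^2|Q(v)|$$
whenever $v\in M$ is negative and the set $\{s_1,\dots,s_n\}$ is large.
\end{prop}

The proof relies on a bound for the drift of $v$ under a long product with
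a small set of indices. For $U\se S$, let $|v|_U$ be the maximum of
$|B(v,e_{s,T})|$ over the basis vectors with $s\in U$, and $0$ if there are
none. This is a seminorm on $M$ with kernel $N_U^\perp$.

\begin{lemma}\label{lem_drift}
There is a constant $C$ with the following property. Let
$s_1,\dots,s_n\in S$ be such that $\{s_1,\dots,s_{n-1}\}$ is small, and put
$U=\{s_1,\dots,s_n\}$. Let $v_0\in M$ and $v_j=P_{s_j}v_{j-1}$. Then
$$|v_0|_U^2\leq C\big(Q(v_0)-Q(v_n)\big).$$
\end{lemma}

\begin{proof}
We argue by induction on $|U|$, the case $U=\varnothing$ being trivial.
The sign $\lesssim$ denotes an inequality up to a factor depending only on
the configuration and on $|U|$. By~\eqref{eq_mono} we may stop the
sequence as soon as all elements of $U$ have occurred. Thus we assume that
$t=s_n$ is not in $U'=\{s_1,\dots,s_{n-1}\}$. Put $D=Q(v_0)-Q(v_n)$. By
induction and~\eqref{eq_mono}, $|v_0|_{U'}^2\lesssim D$.

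Let $p$ be the orthogonal projection onto the positive definite space
$N_{U'}$. Both $Q^{1/2}$ and $|\cdot|_{U'}$ are norms on this space, and
$|pv_0|_{U'}=|v_0|_{U'}$; hence $Q(pv_0)\lesssim D$. Since
$v_0-v_{n-1}\in N_{U'}$ and $Q(v_{n-1})\leq Q(v_0)$, we have
$Q(pv_{n-1})\leq Q(pv_0)$. Therefore
$$|v_0-v_{n-1}|_{\{t\}}^2\lesssim Q(v_0-v_{n-1})=Q(pv_0-pv_{n-1})
\leq4Q(pv_0)\lesssim D.$$
Finally $v_n\perp N_t$ and $v_{n-1}-v_n\in N_t$, so that
$$|v_{n-1}|_{\{t\}}^2=|v_{n-1}-v_n|_{\{t\}}^2\lesssim Q(v_{n-1}-v_n)\leq D.$$
The last two estimates give $|v_0|_{\{t\}}^2\lesssim D$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_gain}]
By~\eqref{eq_mono} we may assume that $n$ is the first index for which
$U=\{s_1,\dots,s_n\}$ is large. Choose $T\in\T$ contained in $U$, and put
$v'=P_{s_n}\cdots P_{s_1}v$. The reverse Cauchy--Schwarz inequality and
Lemma~\ref{lem_drift} give
$$\frac\varepsilon2|Q(v)|=Q(u_T)Q(v)\leq B(u_T,v)^2\leq|S|^2|v|_U^2
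\leq C|S|^2\big(|Q(v')|-|Q(v)|\big).$$
We can thus take $\lambda^2=1+\varepsilon/(2C|S|^2)$.
\end{proof}

\section{Coloured Cube Complexes}\label{sec_colour}

Let $X$ be a CAT(0) cube complex, not necessarily locally finite. Points
of $X$ are vertices and paths are edge paths; a path is geodesic if and
only if it crosses no hyperplane twice. A \emph{colouring} of $X$ is a map
$c$ from the set of hyperplanes to a finite graph $S$ such that crossing
hyperplanes have adjacent colours. Given a pattern $\T$ in $S$, we call a
path large or small according to the set of colours of the hyperplanes that
it crosses. Let $X_\T$ be the graph on the vertices of $X$ in which two
vertices are adjacent when a small geodesic joins them. It contains the
$1$-skeleton of $X$.

\begin{thm}\label{thm_main}
Let a group $G$ act on $X$ and on $S$, in such a way that $c$ is
equivariant and $\T$ is invariant. Then there are a real hyperbolic space
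$\HH$, a representation $\pi:G\to\isom(\HH)$, an equivariant map
$\Psi:X\to\HH$ and a number $\lambda>1$ such that:
\begin{enumerate}
\item[(i)] If a geodesic from $x$ to $y$ contains $m$ large subpaths, no
two of which share an edge, then $\cosh d(\Psi x,\Psi y)\geq\lambda^m$.
\item[(ii)] $\Psi$ is a quasi-isometric embedding of $X_\T$.
\item[(iii)] $\Psi(X)$ is cobounded in its closed convex hull.
\end{enumerate}
If $X$ is countable, one can take $\HH=\HH^\infty$.
\end{thm}

If $\T$ is empty, then $X_\T$ is bounded and a constant map will do. We
therefore assume $\T\neq\varnothing$ and keep the notation of
Section~\ref{sec_proj}.

\subsection{Construction}
For every hyperplane $h$, let $N_h$ be a new copy of the Euclidean space
$N_{c(h)}$. Form the Minkowski space
$$\Hs=M\oplus\widehat{\bigoplus_h}\,N_h\,,$$
where the second term is a Hilbert sum, and let $\HH$ be the associated
hyperbolic space. If $X$ is countable then $\Hs$ is separable, and we can
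make it infinite dimensional by adding a summand on which everything acts
trivially.

Let $\sigma_h$ be the orthogonal involution of $\Hs$ which exchanges
$N_{c(h)}\se M$ with its copy $N_h$ and is the identity on the orthogonal
complement of $N_{c(h)}\oplus N_h$. If $h$ and $k$ cross, then
$N_{c(h)}\oplus N_h$ is orthogonal to $N_{c(k)}\oplus N_k$ by
Proposition~\ref{prop_config}(i), so that $\sigma_h$ and $\sigma_k$
commute. For a path from $x$ to $y$ crossing $h_1,\dots,h_n$ in this
order, put
$$\sigma(x,y)=\sigma_{h_1}\cdots\sigma_{h_n}\,.$$
This product does not change when a backtrack is removed or when the path
is pushed across a square. Since $X$ is simply connected, it depends only
on $x$ and $y$, and $\sigma(x,y)\sigma(y,z)=\sigma(x,z)$.

An element $g\in G$ acts on $M$ by Proposition~\ref{prop_config}(iv), and
maps $N_h$ to $N_{gh}$ by the copy of the map $N_{c(h)}\to N_{c(gh)}$. This
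defines an orthogonal representation $\varrho$ on $\Hs$ such that
$$\varrho(g)e=e,\qquad\varrho(g)\sigma(x,y)\varrho(g)^{-1}=\sigma(gx,gy).$$
Fix a vertex $o$ and set
$$\pi(g)=\sigma(o,go)\varrho(g),\qquad\Psi(x)=[\sigma(o,x)e].$$
The identities above show that $\pi$ is a homomorphism and that
$\pi(g)\Psi(x)=\Psi(gx)$.

\subsection{Estimates}
Distances in the image can be computed inside $M$.

\begin{lemma}\label{lem_kernel}
If a geodesic from $x$ to $y$ has successive colours $s_1,\dots,s_n$, then
\begin{equation}\label{eq_kernel}
\cosh d(\Psi x,\Psi y)=|B(e,P_{s_1}\cdots P_{s_n}e)|.
\end{equation}
\end{lemma}

\begin{proof}
The left hand side is $|B(e,\sigma_{h_1}\cdots\sigma_{h_n}e)|$, where the
hyperplanes $h_i$ are distinct. Suppose that a vector has component $v$ in
$M$ and component zero in $N_h$. Then its image under $\sigma_h$ has
component $P_{c(h)}v$ in $M$, and its components in the $N_k$ with
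$k\neq h$ are unchanged. Apply this to $h_n,\dots,h_1$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\emph{(i)} Let $v=P_{s_1}\cdots P_{s_n}e$ as in Lemma~\ref{lem_kernel}. By
Proposition~\ref{prop_gain} and~\eqref{eq_mono}, the vector $v$ is negative
and $|Q(v)|\geq\lambda^{2m}$. The reverse Cauchy--Schwarz inequality gives
$|B(e,v)|\geq\lambda^m$.

\emph{(ii)} Take a geodesic from $x$ to $y$, remove its shortest large
initial segment, and repeat until the remainder is small. If $m$ segments
were removed, then $d(\Psi x,\Psi y)\geq m\ln\lambda$ by~(i). Each of them
is a small path followed by one edge, so the distance from $x$ to $y$ in
$X_\T$ is at most $2m+1$.

Conversely, let $x$ and $y$ be joined by a geodesic with a small set $U$
of colours. The projection $e_U$ of $e$ to the orthogonal complement of
$N_U$ in $M$ is a negative vector fixed by $\sigma(x,y)$. Hence
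$d(\Psi x,\Psi y)\leq2d([e],[e_U])$. As there are finitely many sets $U$,
the map $\Psi$ is Lipschitz on $X_\T$.

\emph{(iii)} By~(ii) and the Morse lemma, all segments with endpoints in
$\Psi(X)$ lie in a fixed neighbourhood of $\Psi(X)$. Let $z$ be in the
convex hull of points $z_1,\dots,z_n\in\Psi(X)$ and distinct from them. The
unit tangent vectors at $z$ pointing to the $z_i$ have zero in their convex
hull, so two of them form an obtuse angle. Then $z$ is within distance
$\cosh^{-1}\sqrt2$ of the corresponding segment $[z_i,z_j]$.
\end{proof}

\section{Special Groups}\label{sec_special}

Let $G$ and $X$ be as in Theorem~\ref{thm_special}. We shall colour the
hyperplanes by their orbits under a subgroup of finite index. The
difficulty is that a colour can be adjacent to all the colours of a path
although no single hyperplane runs along that path. We have to control
this for paths of all lengths with one subgroup.

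\subsection{Choice of a Subgroup}
Fix an integer $R\geq1$. We use the following facts from~\cite{HW}: in a
compact special cube complex the hyperplanes embed and do not
inter-osculate, they are two-sided in a finite cover, the fundamental group
is residually finite, and the hyperplane subgroups are separable. They
provide a normal subgroup $G_0$ of finite index in $G$ with the properties
below, where the \emph{type} of a hyperplane, or of an edge dual to it, is
the $G_0$-orbit of that hyperplane.
\begin{enumerate}
\item[(S1)] Distinct hyperplanes dual to edges of a common ball of radius
$R$ have distinct types.
\item[(S2)] Two edges at a vertex span a square as soon as some
hyperplanes of their respective types cross.
\item[(S3)] No element of $G_0$ sends a vertex to a neighbour, or exchanges
the two sides of a hyperplane.
\end{enumerate}
Let $S_0$ be the graph of types, two types being adjacent when they have
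crossing representatives. It is finite, and simplicial by~(S1).

For a path $p$ of positive length, let $J(p)\se S_0$ be the link of the set
of its types, and let $\K(p)$ be the set of hyperplanes crossing all the
hyperplanes of $p$.

\begin{prop}\label{prop_cover}
There is a normal subgroup $G_1$ of finite index in $G$, contained in
$G_0$, with the following property. Let $p$ be a path of positive length
and $k$ a hyperplane. If each hyperplane of $p$ crosses some
$G_1$-translate of $k$, then $\K(p)$ contains a hyperplane of the same type
as $k$.
\end{prop}

We first describe the sets $\K(p)$.

\begin{lemma}\label{lem_K}
Let $p$ be a path of positive length starting at $x$.
\begin{enumerate}
\item[(i)] A hyperplane is in $\K(p)$ if and only if it is crossed by a
path starting at $x$ with all types in $J(p)$.
\item[(ii)] If $|\K(p)|\geq R$, then at least $R$ types occur in $\K(p)$.
\item[(iii)] The finite values of $|\K(p)|$ are bounded independently
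of~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be a path starting at $x$ with types in $J(p)$. Repeated use
of~(S2) fills in a rectangular grid of squares with sides $p$ and $q$.
Hence all hyperplanes of $q$ are in $\K(p)$.

Conversely, let $k\in\K(p)$ and let $q$ be a shortest path from $x$ to the
carrier of $k$. A hyperplane $l$ of $q$ separates $x$ from this carrier. As
$l$ does not cross $k$, it is not a hyperplane of $p$, so it separates all
of $p$ from $k$. Every hyperplane of $p$ meets both $p$ and $k$, and thus
crosses $l$. Therefore $l\in\K(p)$. Adding to $q$ an edge dual to $k$
proves~(i).

If $q$ has length at least $R$ for some $k$, its first $R$ edges give $R$
elements of $\K(p)$ dual to edges in the ball of radius $R$ about $x$.
Otherwise all elements of $\K(p)$ are dual to edges in that ball. In both
cases~(S1) gives~(ii). By~(i), the set $\K(p)$ depends only on the pair
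$(x,J(p))$. These pairs fall into finitely many $G_0$-orbits,
whence~(iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_cover}]
Let $W$ be the right-angled Coxeter group of the graph $S_0$. For
$J\se S_0$, let $\rho_J:W\to W_J=\langle J\rangle$ be the retraction
killing the other generators; thus $\rho_J\rho_{J'}=\rho_{J\cap J'}$.

For a vertex $x$ and a type $s$, let $x\cdot s$ be the other end of the
edge of type $s$ at $x$ if there is one, and $x\cdot s=x$ otherwise.
By~(S1) this is a well defined involution. Let $s,t$ be adjacent. If both
types occur at $x$, the two edges span a square. If only $s$ occurs at $x$,
then $t$ does not occur at $x\cdot s$, again by~(S2). In all cases
$x\cdot st=x\cdot ts$. We obtain a right action of $W$ on the vertices of
$X$, which commutes with $G_0$ and so descends to the finite set $V$ of
$G_0$-orbits of vertices.

Let $K$ be the intersection of the kernels of all homomorphisms from $W$ to
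the symmetric group of $V$. It is normal of finite index, acts trivially on
$V$, and satisfies $\rho_J(K)\se K$ for all $J$. We write $\equiv$ for
congruence modulo $K$.

The product of the types along a path from $x$ to $y$ is an element
$w(x,y)\in W$ which does not depend on the path. It satisfies
$x\cdot w(x,y)=y$, and $w(gx,gy)=w(x,y)$ for $g\in G_0$. Hence
$\theta(g)=w(o,go)$ is a homomorphism $G_0\to W$. Let $G_1$ be the normal
core of $\theta^{-1}(K)$ in $G$. For $g\in G_1$ and any vertex $z$, the
element $w(z,gz)$ is conjugate to $\theta(g)$, so it lies in $K$.

For a vertex $x$ and a hyperplane $k$ of type $t$, put
$$r(x,k)=w(x,z)\,t\,w(x,z)^{-1},$$
where $z$ is any vertex of the carrier of $k$. The choice of $z$ does not
matter, as all types in the carrier commute with $t$. Since $w(z,gz)\in K$,
\begin{equation}\label{eq_refl}
r(x,gk)\equiv r(x,k)\qquad\forall\,g\in G_1.
\end{equation}

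Now let $p$ and $k$ be as in the statement. Denote by $x_0,\dots,x_n$ the
vertices of $p$, by $h_1,\dots,h_n$ its hyperplanes and by $s_1,\dots,s_n$
their types. Choose $g_i\in G_1$ such that $g_ik$ crosses $h_i$. The side of
the carrier of $h_i$ containing $x_{i-1}$ is connected, contains an edge dual
to $g_ik$, and has all its types in $\lk(s_i)$. Thus
$r(x_{i-1},g_ik)\in W_{\lk(s_i)}$. By~\eqref{eq_refl}, the element
$r(x_{i-1},k)$ is congruent to an element of $W_{\lk(s_i)}$, and consequently
$$r(x_i,k)=s_i\,r(x_{i-1},k)\,s_i\equiv r(x_{i-1},k).$$
It follows that $r=r(x_0,k)$ is congruent to an element of $W_{\lk(s_i)}$ for
\emph{every} $i$, so that $\rho_{\lk(s_i)}(r)\equiv r$. Composing these
retractions gives $\rho_J(r)\equiv r$ for $J=J(p)$.

Write $r=utu^{-1}$ with $u=w(x_0,z)$ as above, and put $u'=\rho_J(u)$. As
$t\in J$, we have $r\equiv u'tu'^{-1}$. The vertex $x_0\cdot u=z$ has an edge
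of type $t$, so by~(S3) the element $r$ moves the class of $x_0$ in $V$. The
same is then true of $u'tu'^{-1}$, which means that $x_0\cdot u'$ has an edge
of type $t$. Since $u'\in W_J$, this vertex is joined to $x_0$ by a path with
types in $J$. By Lemma~\ref{lem_K}(i), the hyperplane dual to that edge is in
$\K(p)$.
\end{proof}

\subsection{The Embeddings}
We can now apply Theorem~\ref{thm_main}.

\begin{proof}[Proof of Theorem~\ref{thm_special}]
By Lemma~\ref{lem_K}(iii), for all large $R$ the inequality $|\K(p)|\geq R$
forces $\K(p)$ to be infinite, and then $X_R=X_\infty$. It therefore suffices
to treat finite $R$, and to prove~(iii) for such a large $R$.

Colour each hyperplane by its $G_1$-orbit. Let $S$ be the graph of colours,
two colours being adjacent when they have crossing representatives. Each
colour has a type; for $U\se S$, let $\tau(U)$ be the number of types
occurring in $U$. Define
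$$\T=\big\{T\se S\text{ irreducible}:\ |T|\geq2,\ \ \tau(T)\geq R,\ \
\tau(\lk(T))<R\big\}.$$
The last two conditions exclude $T'\se\lk(T)$ for $T,T'\in\T$, so $\T$ is a
pattern. It is $G$-invariant because $G_0$ and $G_1$ are normal. Let $\pi_R$
and $\Psi_R$ be given by Theorem~\ref{thm_main}. We shall use two
observations about a geodesic $p$.

\smallskip
\emph{Claim 1: Two consecutive edges of $p$ with adjacent colours can be
exchanged across a square.} This is~(S2). The new path is a geodesic with the
same endpoints and the same hyperplanes.

\smallskip
\emph{Claim 2: If the set $T$ of colours of $p$ is irreducible and small, then
$p$ has length at most $R$, or $|\K(p)|\geq R$.} Indeed, $T\notin\T$. If
$|T|=1$ or $\tau(T)<R$, then~(S1) bounds the length by $R$. Otherwise
$\tau(\lk(T))\geq R$, and by Proposition~\ref{prop_cover} every type occurring
in $\lk(T)$ occurs in $\K(p)$.

\smallskip
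\emph{(i)} We show that the identity $X_R\to X_\T$ is bi-Lipschitz. Let $p$ be
a geodesic with $|\K(p)|\geq R$. By Lemma~\ref{lem_K}(ii), every set $T$ of
colours of $p$ has $\tau(\lk(T))\geq R$; so $p$ is small. Thus every edge of
$X_R$ is an edge of $X_\T$. Conversely, let $p$ be a small geodesic. Its set of
colours is a union of pairwise joined irreducible sets. By Claim~1 we can
rearrange $p$ into at most $|S|$ consecutive geodesics, each having one of
these as its set of colours. By Claim~2, the endpoints of $p$ are at distance
at most $R|S|$ in $X_R$.

\emph{(ii)} We may assume that $g$ has infinite order and, passing to a power,
that $g\in G_1$. An automorphism of $X$ which fixes no vertex, and no power of
which exchanges the sides of a hyperplane, translates a bi-infinite
geodesic~\cite{Haglund}. So $g$ has such an axis $\gamma$. Every period of
$\gamma$ has the same set $U$ of colours. If $U$ is large, then $\pi_R(g)$ is
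hyperbolic by Theorem~\ref{thm_main}(i). If $U$ is small, then $\gamma$ is
bounded in $X_\T$ and $\pi_R(g)$ is elliptic.

\emph{(iii)} A product region has diameter at most two in $X_\infty$, which
gives one implication. For the other, let $\gamma$ be as above with $U$ small,
and let $x\in\gamma$. If $U$ is reducible, write it as the union of two
nonempty joined sets $U_1,U_2$. If $U$ is irreducible, put $U_1=U$ and
$U_2=\lk(U)$. Let $F$ be the convex subcomplex spanned by the vertices which
are separated from $x$ only by hyperplanes with colours in $U_1\cup U_2$. It
contains $\gamma$.

For $i=1,2$, infinitely many hyperplanes with colours in $U_i$ meet $F$. This
follows from the periodicity of $\gamma$, except for $U_2$ in the irreducible
case. There, Claim~2 shows that $\K(p)$ is infinite for a long segment $p$ of
$\gamma$ starting at $x$, and the elements of $\K(p)$ meet $F$ by
Lemma~\ref{lem_K}(i). Any two hyperplanes meeting $F$ are crossed by a common
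geodesic in $F$. If their colours lie in $U_1$ and $U_2$ respectively, Claim~1
allows us to reverse their order along it, so they cross. Hence $F$ is a
product~\cite[Lemma~2.5]{CS}. Its two factors are infinite and locally finite,
so $F$ is a product region.

\smallskip
It remains to consider the contact graph. The carrier of a hyperplane has
diameter at most two in $X_1$. If two carriers contain vertices which are equal
or adjacent in $X_1$, the corresponding hyperplanes are at distance at most four
in the contact graph. Thus, sending each hyperplane to the circumcentre of the
image of its carrier under $\Psi_1$ is an equivariant quasi-isometric embedding.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_raag}]
Let $X$ be the universal cover of the Salvetti complex of $A$, which is special.
The \emph{star subgroup} of a generator is its centralizer; it is generated by
that generator and its neighbours. The \emph{star metric} is the word metric for
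the union of the star subgroups. Every edge of $X_1$ has length one for this
metric. Since the defining graph has no isolated vertex, every star subgroup has
diameter at most two in $X_1$. So $X_1$ is bi-Lipschitz to $A$ with the star
metric.

By~\cite{KK}, an orbit map from the star metric to the extension graph is a
quasi-isometry, and the action on the extension graph is acylindrical. The
vertices of that graph correspond to the cosets of the star subgroups; send each
of them to the circumcentre of the image of the coset under $\Psi_1$. By
Theorem~\ref{thm_special}(i), this is an equivariant quasi-isometry to the closed
convex hull of $\Psi_1(X_1)$, and such maps preserve acylindricity. Finally,
by~\cite{KMT}, a finitely generated subgroup has quasi-isometrically embedded
orbits in the extension graph if and only if it is purely loxodromic, that is, if
and only if its nontrivial elements have cyclic centralizers in $A$.
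\end{proof}

\section{Polygons of Groups}\label{sec_polygon}

\subsection{At Least Five Sides}
Recall that the angle at a vertex of a polygon of groups is $2\pi$ divided by the
girth of the coset graph of the two edge groups in the vertex group. If there are
$n\geq4$ sides and all angles are at most $\pi/2$, then the polygon is
developable, and these coset graphs are the vertex links of the simply connected
development~\cite[II.12]{BH}. Cutting each cell into $n$ squares around its centre
yields the coset complex for which $S$ is a cycle of length $n$ and the $G_J$ are
the face, edge and vertex groups. It is CAT(0) by the link condition. Thus only
the first assertion of Theorem~\ref{thm_polygon} requires proof.

\begin{proof}[Proof of Theorem~\ref{thm_polygon}]
Let $X$ be the coset complex. Give the colour $s$ to the edges joining $gG_J$ to
$gG_{J\cup\{s\}}$. This defines a $G$-invariant colouring of the hyperplanes by
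$S$. Let $\T$ be the set of pairs of distinct nonadjacent vertices of $S$. Two
joined pairs would form an induced cycle of length four, so $\T$ is a pattern. Its
small sets are the cliques. By Theorem~\ref{thm_main}, it suffices to bound the
diameter of a path whose colours lie in a clique $U$.

For the vertices $gG_J$ of such a path, the set $J_0=J\setminus U$ is constant.
Each $J$ is contained in the clique
$$\widehat J=J_0\cup\big(U\cap\lk(J_0)\big).$$
Hence the coset $gG_{\widehat J}$ is also constant along the path, and all vertices
of the path are within distance $|U|$ of it.
\end{proof}

\subsection{Four Sides}
Let $\mathbf F$ be an algebraic closure of a finite field. Let $N$ be the group of
upper unitriangular $3\times3$ matrices over $\mathbf F$, and let $A_1,A_2$ be the
elementary subgroups in positions $(1,2)$ and $(2,3)$. They generate $N$ and
intersect trivially. No nontrivial element of $A_1$ commutes with a nontrivial
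element of $A_2$, so their coset graph has no cycle of length four; its girth is
six. Nevertheless, their fixed spaces behave like those of commuting subgroups.
This is a limit case of a computation of Ershov and Jaikin-Zapirain~\cite{EJ}.

\begin{lemma}\label{lem_heis}
In any orthogonal representation of $N$ on a Hilbert space, the orthogonal
projections onto the fixed spaces of $A_1$ and $A_2$ commute.
\end{lemma}

\begin{proof}
We may complexify. For a subfield $F\se\mathbf F$, let $E_1^F$, $E_2^F$ and $E^F$
be the projections onto the fixed spaces of $A_1(F)$, $A_2(F)$ and $N(F)$. If $F$
is finite, then
$$\|E_1^FE_2^F-E^F\|\leq|F|^{-1/2}.$$
Indeed, the operator vanishes in one dimensional representations of $N(F)$. The
other irreducible representations are realized on $\ell^2(F)$, the two fixed spaces
being spanned by the Dirac mass at zero and by the constant function. As $F$ runs
through an increasing sequence of finite fields with union $\mathbf F$, the three
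projections converge strongly. Thus $E_1^{\mathbf F}E_2^{\mathbf F}=E^{\mathbf F}$,
and we conclude by taking adjoints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_counter}]
Let $A_3$ and $A_4$ have order two. Consider the square of groups with trivial face
group, with edge groups $A_1,\dots,A_4$ in cyclic order, and with vertex groups
$$N,\qquad A_2\times A_3,\qquad A_3\times A_4,\qquad A_4\times A_1.$$
Let $G$ be its fundamental group and $X$ its development, a CAT(0) square complex.
Replacing the squares by hyperbolic quadrilaterals with angles
$\pi/3,\pi/2,\pi/2,\pi/2$ gives a bi-Lipschitz equivalent CAT($-1$) metric. So $X$
is hyperbolic.

Every hyperplane is a translate of one of the two hyperplanes through the base
square. These two are the Bass--Serre trees of the subgroups $A_1*A_3$ and
$A_2*A_4$. Choose nontrivial elements $a_i\in A_i$. Then $a_1a_3$ and $a_2a_4$
translate lines which cross orthogonally at the centre of the base square. It
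follows that $G$ fixes no point at infinity, and that every half-space contains
points of a given orbit arbitrarily far from its bounding hyperplane. Moreover $X$
is not a product, since it has a link of girth six. Under these conditions,
\cite[Proposition~5.1 and Double Skewering Lemma]{CS} provide an infinite nested
sequence of half-spaces such that no hyperplane crosses two of their bounding
hyperplanes. Hence the contact graph is unbounded, and so are the $G$-orbits in it.

Suppose that $G$ acts on a real hyperbolic space $\HH$, and that $X$ or its contact
graph has an equivariant quasi-isometric embedding into $\HH$. In both cases the
four vertex groups have bounded orbits, and therefore fixed points, in $\HH$. Let
$Y_i$ be the hyperbolic subspace fixed by $A_i$, and let $p_i:\HH\to Y_i$ be the
nearest point projection, with $i\in\ZZ/4$. The map $p_i$ is induced by the
orthogonal projection of the Minkowski space onto its subspace of $A_i$-fixed
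vectors. A vertex group acts orthogonally on the Hilbert space $z^\perp$, where
$[z]$ is one of its fixed points. Therefore
$$p_ip_{i+1}=p_{i+1}p_i\qquad\forall\,i\in\ZZ/4;$$
this is Lemma~\ref{lem_heis} for $i=1$, and holds in the other cases because $A_i$
and $A_{i+1}$ commute. In particular, $p_2$ and $p_4$ preserve both $Y_1$ and $Y_3$.

\smallskip
\emph{The complex $X$.} Put $\delta=d(Y_1,Y_3)$ and $\delta'=d(Y_2,Y_4)$. The map
$p_2$ does not increase distances, and $p_4$ divides the length of any segment in
$Y_2$ by at least $\cosh\delta'$. Thus, for all $u\in Y_1$ and $v\in Y_3$,
$$\delta\leq d(p_4p_2u,\,p_4p_2v)\leq\frac{d(u,v)}{\cosh\delta'}\,.$$
Taking the infimum, we find that $\delta=0$ or $\delta'=0$. The translation lengths
of $a_1a_3$ and $a_2a_4$ in $\HH$ are at most $2\delta$ and $2\delta'$ respectively,
so one of them is zero. As both elements translate lines in $X$, the complex $X$ is
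not quasi-isometrically embedded.

\smallskip
\emph{The contact graph.} If the contact graph is embedded equivariantly, then
$A_1*A_3$ and $A_2*A_4$ have fixed points in $\HH$. Pick $u\in Y_1\cap Y_3$ and
$[z]\in Y_2\cap Y_4$. By von Neumann's theorem on alternating projections, applied in
$z^\perp$, the sequence $(p_4p_2)^nu$ converges to a point of $Y_2\cap Y_4$. It stays
in the closed set $Y_1\cap Y_3$, so its limit is fixed by all of $G$. This contradicts
the unboundedness of the orbits in the contact graph.
\end{proof}

\end{document}
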